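# A short proof of semisimplicity and polynomial rigidity for the Kontsevich–Zorich cocycle over products of strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baron extended Filip's theorems on Deligne semisimplicity and polynomial rigidity of the Kontsevich–Zorich cocycle to products of strata. We give a short proof of both of Baron's theorems at full strength. Semisimplicity follows from one integration by parts. Along a stable leaf, an invariant projection is the shortest point of a fixed affine space, and is therefore smooth. Joint polynomiality follows from an elementary lemma on $\mathfrak{sl}_2$-modules. No algebraic hulls, random walks, invariance principle or tempered charts are needed.

## 1. Introduction

### 1.1. The theorems

Let $\mathcal X$ be a product of $n$ unit-area strata of Abelian differentials. Fix a partition $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_r$ into *blocks*. Let $D_\beta\cong \mathrm{SL}_2\mathbb R$ act diagonally on the factors in $I_\beta$ and trivially on the others. Put
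$$D=D_1\cdots D_r,\qquad G=DF,\qquad F\le\{\pm \mathrm{Id}\}^n,$$
and let $\mu$ be an ergodic $G$-invariant probability measure on $\mathcal X$. Coordinatewise rotations preserve Hodge structures, so conjugates of $G$ by them are also covered, in the rotated period coordinates.

As in [Ba, Fi], we pass to finite manifold covers of the strata. To remain on the orbifold, take normal covers and require all measures, sets, subbundles and maps to be deck-invariant. The proofs do not change.

Let $E=\bigoplus_w E^{[w]}$ be a finite direct sum, where $E^{[w]}$ is a tensor construction of pure weight $w$ on the first cohomology bundles of the factors. Coefficients are real or complex; in the complex case, Hodge structures are complex Hodge structures. The group $G$ acts on $E$ by flat (Gauss–Manin) transport. Invariant subbundles and maps are measurable and defined almost everywhere.

**Theorem A (Baron).** *There are pairwise nonisomorphic irreducible invariant subbundles $V_i\subset E$, finite-dimensional spaces $W_i$, and a $G$-equivariant, Hodge-compatible isomorphism*
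$$E\cong\bigoplus_i V_i\otimes_{\mathcal A_i}W_i,\qquad \mathcal A_i=\operatorname{End}_G(V_i)^{\rm op}.$$
*Each $\mathcal A_i$ is a division algebra. Each $V_i$ carries a pure polarized variation of Hodge structure along the orbit polydiscs. Each $W_i$ carries a finite direct sum of pure Hodge structures, and is pure if $E$ is. The actions of $\mathcal A_i$ have type $(0,0)$. Every invariant subbundle equals $\bigoplus_iV_i\otimes_{\mathcal A_i}W_i'$ for some submodules $W_i'\subset W_i$.*

The second theorem makes the following assumption on each block marginal of each $D$-ergodic component of $\mu$.

> **(S)** The support is locally a smooth immersed submanifold, with null self-intersection locus, and the measure is locally equivalent to smooth volume on it.

**Theorem B (Baron).** *Assume* (S), *and let $V\subset E$ be invariant. On each smooth branch of the support of each $D$-ergodic component, $V$ has a unique continuous representative, and it is real-analytic. In flat trivializations, the coefficients of its Hodge-orthogonal projection $\Pi$ are locally restrictions of polynomials in the real period coordinates $(x,y)$.*

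*Extend $\Pi$ by area normalization to the cone obtained by scaling each block by its own positive scalar. Let $A_\beta$ be the common area of the factors in $I_\beta$. Then each coefficient is locally of the form*
$$P(x,y)\Big/\prod_\beta A_\beta^{d_\beta},\qquad d_\beta\in\mathbb Z_{\ge0},$$
*where $P$ is a polynomial, bihomogeneous of bidegree $(d_\beta,d_\beta)$ in the real and imaginary periods of each block $I_\beta$.*

### 1.2. Previous proofs, and what is new

For one stratum these theorems are due to Filip [Fi], who modelled Theorem A on Deligne's theorem [De]. The general case is due to Baron [Ba], whose proof extends Filip's. I know of no other proofs. **The contribution here is the proof; the statements are not new.**

| Step | Tools used in [Ba] | Replacement |
|---|---|---|
| Invariant complements and Hodge compatibility | Reductivity of algebraic hulls; a fixed-part theorem proved by curvature, subharmonicity and random walks (§§2–5) | One integration by parts (Proposition 2) |
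| Hodge structure on $V_i$ | Lifting a Hodge structure from an endomorphism algebra (§5) | The explicit formula (3) |
| Smoothness along leaves | Invariance principle, induction on Lyapunov filtrations, tempered charts (§6, Appendix C) | The trace identity (7) |
| Joint polynomiality | Finite-jet theory on Lie groups and algebraic representations of symplectic groups (Appendix B) | An $\mathfrak{sl}_2$ lemma and the homogenization (10) |

The first three replacements also simplify Filip's proof for one stratum.

Several ideas are borrowed. Proposition 2 adapts the argument that a flat bundle with a harmonic metric on a compact manifold is semisimple; see Corlette [Co]. Identity (7) is proved by Hopf's classical argument. The passage from leafwise smoothness to leafwise polynomiality, and homogenization by the area, follow Filip [Fi]; see also [AEM].

The local model of the support (Lemma 3) is due to Avila–Gouëzel [AG] for one stratum and to Baron for products. We reprove it, keeping Baron's use of Lie brackets to find the partition. Baron also observes that the two-dimensional case of [Ba, Appendix B] reduces to $\mathfrak{sl}_2$. We show that $\mathfrak{sl}_2$ suffices in all dimensions.

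### 1.3. Results used without proof

We use no result of [Ba] or [Fi]. Besides textbook material, including the theorems of Lusin, Birkhoff and Oseledets, we use the following.

**(F1)** The subspace $H^{1,0}$ varies holomorphically with the Riemann surface. In particular, the Hodge metric is smooth in period coordinates.

**(F2)** Along the Teichmüller flow, a flat class $v\in H^1$ satisfies $|\frac{d}{dt}\log\|v\||\le1$ in the Hodge norm. For every ergodic flow-invariant probability measure, the Lyapunov exponents on the symplectic complement of the tautological plane lie in $(-1,1)$. See [Fo, §2] or [FMZ, §2].

**(F3)** The tangent bundle of a stratum has a continuous norm which the time-$t$ map of the flow distorts by a factor at most $e^{2|t|}$ [AGY, §2.2.2].

**(F4)** Mautner's lemma: in a unitary representation, a vector fixed by $g$ is fixed by every $u$ with $g^mug^{-m}\to1$ as $m\to+\infty$ or as $m\to-\infty$ [BHV, Lemma 1.4.8].

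**(F5)** A Borel map between standard Borel $G$-spaces which commutes almost everywhere with each $g\in G$ can be changed on a null set to be strictly equivariant on an invariant conull set [Zi, Proposition B.5]. We always choose such versions. Thus invariant subbundles and maps are flat along orbits.

## 2. Invariant subbundles have invariant projections

Let $K\subset G$ be the subgroup of coordinatewise rotations, so that $K\backslash G\cong\mathbb H^r$ is the orbit polydisc. Let $h$ be the Hodge metric on $E$, and let $\Theta$ be the operator equal to $i(p-q)$ on $E^{p,q}$. It is skew-adjoint, and real if $E$ is real. Both $h$ and $\Theta$ are $K$-invariant.

In the Lie algebra of any one block $D_\beta$, put
$$X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Every formula involving $X,Y$ is asserted for each block. For $\xi\in\{X,Y\}$ and a tensor $T$, write $\xi T$ for the derivative along the flow of $\xi$ in a flat trivialization. The group $K$ and these flows generate $G$. So a $K$-invariant tensor killed by all the $\xi$ is invariant.

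Define self-adjoint operators $S_\xi$ by $(\xi h)(u,v)=2h(S_\xi u,v)$.

**Lemma 1.** *The operators $S_X,S_Y$ are uniformly bounded, and*
$$X\Theta=[\Theta,S_X]=-2S_Y,\qquad Y\Theta=[\Theta,S_Y]=2S_X.\tag{1}$$
*Consequently $XS_X+YS_Y=0$.*

*Proof.* Start with $H^1(\mathbb R)$ of one factor in the block. (For a factor outside the block, all terms vanish.) Here $\Theta^2=-1$ and $h(u,v)=I(\Theta u,v)$, where $I$ is, up to sign, the flat intersection form. Differentiating the second identity gives $\xi\Theta=2\Theta S_\xi$. Differentiating the first then shows that $S_\xi$ anticommutes with $\Theta$. Thus $\xi\Theta=[\Theta,S_\xi]$.

The fields $X,Y$ deform the Abelian differential $\omega$ in the directions $\bar\omega$ and $i\bar\omega$. They therefore deform the Riemann surface by the Beltrami differentials $\bar\omega/\omega$ and $i\bar\omega/\omega$, so $X+iY$ is an antiholomorphic direction. By (F1), $X\Theta+iY\Theta$ vanishes on $H^{1,0}=\ker(\Theta-i)$. Hence the real operator $X\Theta+(Y\Theta)\Theta$ vanishes on $H^{1,0}$ and on its conjugate. This gives
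$$X\Theta=-2\Theta S_Y\Theta=-2S_Y,\qquad Y\Theta=(X\Theta)\Theta=2S_X.$$
By (F2), $\|S_X\|\le1$. Since $S_Y=-\Theta S_X$, also $\|S_Y\|\le 1$.

On duals and tensor products, $\Theta$ and $S_\xi$ act by the Leibniz rule, which is linear and preserves commutators. So boundedness and (1) pass to all tensor constructions and their direct sums. Finally,
$$XS_X+YS_Y=\tfrac12(XY-YX)\Theta=0,$$
because $[X,Y]$ generates rotations. ∎

**Proposition 2.** *The orthogonal projection $\Pi$ onto an invariant subbundle $V\subset E$ is invariant and commutes with every $S_\xi$. An invariant map $\phi:V\to V'$ between invariant subbundles commutes with every $S_\xi$, and its adjoint $\phi^*$ is invariant.*

*Proof.* Trivialize $E$ flatly along an orbit. Then $V$ is constant, $\Pi$ is smooth, and $\xi\Pi$ takes values in $V$. Differentiating $h(\Pi u,v)=h(u,v)$ for constant $u\in E$ and $v\in V$ gives
$$\xi\Pi=2\,\Pi S_\xi(1-\Pi).$$
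Hence $\operatorname{tr}((\xi\Pi)S_\xi)=\frac12\|\xi\Pi\|^2$ in the Hilbert–Schmidt norm. Put $b_\xi=\operatorname{tr}(\Pi S_\xi)$. By Lemma 1, these functions are bounded and
$$Xb_X+Yb_Y=\tfrac12\big(\|X\Pi\|^2+\|Y\Pi\|^2\big).\tag{2}$$

The left side has integral zero. To see this, choose a nonnegative $\psi\in C_c^\infty(D)$ with Haar integral $1$, and put $\xi\psi(g)=\frac d{dt}\big|_{0}\psi(e^{t\xi}g)$. Integration by parts on $D$ gives
$$\int_D\psi(g)\,(Xb_X+Yb_Y)(gq)\,dg=-\sum_{\xi=X,Y}\int_D\xi\psi(g)\,b_\xi(gq)\,dg .$$
Integrate in $q$ and use invariance of $\mu$. The left side becomes $\int(Xb_X+Yb_Y)\,d\mu$. The right side becomes zero, since $\int_D\xi\psi=0$.

Thus $X\Pi=Y\Pi=0$ almost everywhere. By Fubini and continuity, this holds identically on almost every orbit. Since $\Pi$ is $K$-invariant, it is invariant. The identity $\Pi S_\xi(1-\Pi)=0$ and its adjoint give $[\Pi,S_\xi]=0$.

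Now apply this to the graph of $\phi$ in $E\oplus E$. The graph is preserved by $S_\xi$, so $\phi S_\xi=S_\xi\phi$. Its orthogonal complement in $V\oplus V'$ is invariant and equals $\{(-\phi^*v',v')\}$. So $\phi^*$ is invariant. ∎

## 3. Proof of Theorem A

**Step 1: the decomposition.** By ergodicity, invariant subbundles have constant rank. By Proposition 2, each is an orthogonal sum of irreducible ones.

The spaces $\operatorname{Hom}_G(V,V')$ are finite-dimensional. Indeed, the space of linear relations among the values of finitely many invariant maps is an invariant function of the base point, hence constant. So linearly independent maps have linearly independent values almost everywhere.

Let the $V_i$ represent the isomorphism classes of irreducible subbundles. By Schur's lemma there are finitely many, and each $\mathcal A_i$ is a division algebra. It acts on $\operatorname{Hom}_G(V_i,V')$ by precomposition. For every invariant $V'\subset E$, the evaluation map
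$$\bigoplus_iV_i\otimes_{\mathcal A_i}\operatorname{Hom}_G(V_i,V')\longrightarrow V'$$
is an isomorphism: this is Schur's lemma when $V'$ is irreducible, and both sides are additive in $V'$. Put $W_i=\operatorname{Hom}_G(V_i,E)$ and $W_i'=\operatorname{Hom}_G(V_i,V')$. This gives the decomposition and the classification of invariant subbundles.

It remains to construct the Hodge structures. Fix $V=V_i$ and $W=W_i$, and let $\Pi$ be the orthogonal projection onto $V$.

**Step 2: a Hodge operator on $V$.** The algebra $\operatorname{End}_G(V)$ is closed under adjoints. A self-adjoint element has constant eigenvalues and invariant eigenbundles, so it is a real scalar. Applying this to $a^*a$ shows that every element $a$ is a real multiple of a unitary element. The unitary elements form a compact group $\mathcal U$. Using its Haar probability measure, define
$$\Theta_V=\int_{\mathcal U}u\,\Pi\,\Theta\,u^{-1}\,du\ \in\operatorname{End}(V).\tag{3}$$
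This operator is skew-adjoint, $K$-invariant and smooth along orbits, and it commutes with $\operatorname{End}_G(V)$. It satisfies (1) on $V$, because $\Pi$ and $u$ are invariant and commute with $S_\xi$.

Put $z=\exp(\pi\Theta_V)$. By (1), conjugation by $\exp(t\Theta_V)$ rotates the pair $(S_X,S_Y)$ through the angle $2t$. So $z$ commutes with $S_\xi$. The derivations $\xi$ and $[\,\cdot\,,S_\xi]$ agree on $\Theta_V$, and hence $\xi z=[z,S_\xi]=0$. Thus $z$ is a unitary element of the centre of $\operatorname{End}_G(V)$.

This centre is $\mathbb R$ or $\mathbb C$. In the first case, $z=\pm1$. In the second, write $z=\exp(\pi j)$ with $j$ central and skew-adjoint, and replace $\Theta_V$ by $\Theta_V-j$. All the properties above persist. In either case we now have
$$\exp(\pi\Theta_V)=(-1)^\nu,\qquad\nu\in\{0,1\}.$$
For integers with $p+q=\nu$, let $V^{p,q}$ be the $i(p-q)$-eigenbundle of $\Theta_V$, complexifying first if $V$ is real. These bundles define a pure Hodge structure of weight $\nu$, preserved by $\operatorname{End}_G(V)$.

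**Step 3: this is a polarized variation.** By (1), the operator $\xi+S_\xi$ on sections commutes with $\Theta_V$, so it preserves each $V^{p,q}$. Also
$$[\Theta_V,S_X\pm iS_Y]=\pm2i\,(S_X\pm iS_Y).$$
Therefore the flat derivative $X\pm iY$ takes sections of $V^{p,q}$ to sections of $V^{p,q}\oplus V^{p\pm1,q\mp1}$. This is holomorphicity of the Hodge filtration together with Griffiths transversality.

The Weil operator $C=\exp(\frac\pi2\Theta_V)$ anticommutes with $S_\xi$, and $\xi(C^{-1})=[C^{-1},S_\xi]$. So the derivative of the form $h(C^{-1}\cdot,\cdot)$ is
$$h\big((S_\xi C^{-1}+C^{-1}S_\xi)\,\cdot\,,\cdot\big)=0.$$
This flat form polarizes $V$.

**Step 4: the multiplicity space.** For $\phi\in W$, put
$$\theta\phi=\Theta\phi-\phi\,\Theta_V.$$
This map is $K$-invariant. By (1) and Proposition 2, $X(\theta\phi)=-2(S_Y\phi-\phi S_Y)=0$, and likewise $Y(\theta\phi)=0$. So $\theta$ is an endomorphism of $W$. It commutes with the action of $\operatorname{End}_G(V)$.

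We have $e^{t\theta}\phi=e^{t\Theta}\phi\,e^{-t\Theta_V}$. Thus $e^{\pi\theta}=(-1)^{w-\nu}$ on the summand $\operatorname{Hom}_G(V,E^{[w]})$ of $W$. The eigenspaces of $\theta$ therefore define a pure Hodge structure of weight $w-\nu$ on that summand. The identity
$$\Theta(\phi v)=\phi(\Theta_Vv)+(\theta\phi)v$$
says that evaluation is Hodge-compatible. ∎

## 4. The measure and its support

A $D$-invariant set of positive measure has measure at least $1/|F|$, because its $F$-translates cover a conull set. So $\mu$ has finitely many $D$-ergodic components. Fix one, $\eta$.

Its block marginals $\eta_\beta$ are $D_\beta$-ergodic. If $Z$ is a measurable set in the product of the other blocks, then $\eta(\,\cdot\times Z)$ is $D_\beta$-invariant and absolutely continuous with respect to $\eta_\beta$. It is therefore a multiple of $\eta_\beta$. Hence $\eta=\bigotimes_\beta\eta_\beta$.

Let $g_t\in D$ act by $\operatorname{diag}(e^t,e^{-t})$ on every factor. By (F4), a $g_1$-invariant function in $L^2(\eta)$ is fixed by both unipotent subgroups of every $D_\beta$. So $g_1$ is $\eta$-ergodic.

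From now on assume (S). A *branch* is an embedded smooth submanifold $M\subset\operatorname{supp}\eta$ on which $\eta$ is equivalent to volume. A point is *regular* if some neighbourhood of it in the support is a branch. The regular points form a $D$-invariant set. It is conull by (S) and the product formula, and this is all we use of (S). In particular, any branch coincides with the support near almost every one of its points.

### 4.1. The tangent cocycle

In a period chart, let $R$ be the direct sum of the real relative cohomology groups of the $n$ factors. It is a module over the algebra $\mathbb R^n$. The intersection pairings combine into an alternating $\mathbb R^n$-bilinear map $\Omega:R\times R\to\mathbb R^n$. Points of $\mathcal X$ are pairs $q=(x,y)$ with $\Omega(x,y)=\mathbf 1$.

Put $R_q^0=\{v:\Omega(v,x)=\Omega(v,y)=0\}$. Then $R=\mathbb R^nx\oplus\mathbb R^ny\oplus R_q^0$, and
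$$\begin{aligned}T_q\mathcal X&=\{(ax+by+u,\ cx-ay+v):a,b,c\in\mathbb R^n,\ u,v\in R_q^0\}\\&=(\mathfrak{sl}_2\otimes\mathbb R^n)\oplus(\mathbb R^2\otimes R_q^0).\end{aligned}\tag{4}$$
An element $g\in\mathrm{SL}_2\mathbb R$, acting on all factors at once, acts by $\operatorname{Ad}g\otimes1$ on the first summand. On the second it acts by $g\otimes(\text{flat transport})$.

By (F3), Oseledets' theorem applies to the tangent cocycle and to flat transport on $R$. By recurrence, exponents do not depend on the choice of a norm for which that theorem applies. The exponents of flat transport on $R^0$ lie in $(-1,1)$. Indeed, the kernel of the map to absolute cohomology has finite monodromy, and (F2) applies to the image.

So the exponents of $g_t$ on (4) are $2,0,-2$ on the first summand, and $\pm1+\lambda$ with $|\lambda|<1$ on the second. The positive, zero and negative Oseledets spaces are therefore
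$$T^u=\{(by+u,0)\},\qquad T^0=\{(ax,-ay)\},\qquad T^s=\{(0,cx+v)\}.$$
In particular, there is $\chi>0$ such that, for almost every $q$,
$$\|Dg_m|_{T_q^s}\|\le e^{-\chi m}\quad\text{for all large }m.\tag{5}$$
The same holds for $g_{-m}$ on $T^u$.

### 4.2. The local model

**Lemma 3.** *There is a partition $J_1,\dots,J_s$ refining $I_1,\dots,I_r$ with the following property. Let $B\subset\mathbb R^n$ be the algebra spanned by the indicators $\mathbf 1_{J_a}$. Near each of its points, every branch $M$ is an open subset of*
$$Q=\{(x,y)\in L\times L:\Omega(x,y)=\mathbf1\},$$
*where $L\subset R$ is a $B$-submodule with $\Omega(L,L)\subset B$. Both projections $x,y:M\to L$ are submersions there.*

*Proof.* **The tangent space.** The tangent spaces $T_q$ to the support at regular points form an invariant subbundle of (4). Let $\mathcal R$ be the algebra of elements of $\operatorname{End}(\mathfrak{sl}_2)\times\operatorname{End}(\mathbb R^2)$ that preserve $T_q$ for almost every $q$. It is stable under conjugation by $\mathrm{SL}_2\mathbb R$.

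An invariant subbundle is the sum of its intersections with the Oseledets spaces. So $\mathcal R$ contains the projections onto $T^0$ and $T^u$. These have the forms $(\pi_0,0)$ and $(\pi_1,\pi_2)$, where each $\pi_j$ is a rank-one idempotent.

In an irreducible representation of $\mathrm{SL}_2\mathbb R$, the conjugates of a rank-one idempotent $v\otimes\ell$ generate all endomorphisms. Indeed, for $g,g'$ near the identity, the product of the two conjugates is a nonzero multiple of $gv\otimes g'\ell$, and these tensors span. Hence $\mathcal R$ contains $\operatorname{End}(\mathfrak{sl}_2)\times0$. It then contains $(0,\pi_2)$, and so it is the whole algebra. Consequently
$$T_q=(\mathfrak{sl}_2\otimes B)\oplus(\mathbb R^2\otimes N_q)\tag{6}$$
for subspaces $B\subset\mathbb R^n$ and $N_q\subset R^0_q$. The subspace $B$ is a $g_1$-invariant function of $q$, so it is constant. By continuity, $T_qM$ has the form (6) at every point of $M$.

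**The partition.** For $c,c'\in B$ and $\xi,\xi'\in\mathfrak{sl}_2$, the linear vector fields $\xi\otimes c$ and $\xi'\otimes c'$ are tangent to $M$. So is their bracket, which is $[\xi,\xi']\otimes cc'$ up to sign. Thus $B$ is a subalgebra of $\mathbb R^n$. It contains each $\mathbf1_{I_\beta}$, since the support is $D$-invariant. It is therefore spanned by the indicators of a partition $J_1,\dots,J_s$ refining the blocks.

**The linear space.** Put $L_q=Bx\oplus By\oplus N_q$. By (6),
$$L_q=dx(T_qM)=dy(T_qM).$$
By the constant rank theorem, $L_q$ is the tangent space to the local image of $x:M\to R$. So it depends locally only on $x$. Likewise it depends only on $y$.

Hence $q\mapsto L_q$ is killed by the vector fields on $M$ lying in $\ker dx$ or $\ker dy$, and by their brackets. These span $TM$, because $(cx,-cy)$ is, up to sign, the bracket of $(0,cx)$ and $(y,0)$. Thus $L_q=L$ is locally constant. Since $x,y\in L_q$, locally $M\subset L\times L$, and both projections to $L$ are submersions.

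We have $Bx\subset L$ for an open set of $x\in L$, and $\Omega(L,y)\subset B$ for an open set of $y\in L$. By linearity, $BL\subset L$ and $\Omega(L,L)\subset B$. The map $\Omega:L\times L\to B$ is a submersion along $Q$. So $Q$ has dimension $2\dim L-s=3s+2\dim N_q=\dim M$, and $M$ is locally open in $Q$. ∎

A *box* is a set $U=Q\cap(O\times O')$, where $O,O'\subset L$ are open and convex and $U$ is relatively compact in a branch within one period chart. We trivialize $E$ flatly over it.

The *stable plaques* of $U$ are the fibres of $x$, and its *unstable plaques* are the fibres of $y$. They are convex open subsets of affine spaces, with directions in $T^s$ and $T^u$ respectively. By Fubini, a conull set is conull in almost every plaque.

## 5. Polynomiality along plaques

Let $V\subset E$ be invariant of rank $\rho$. Its orthogonal projection $\Pi$ is invariant by Proposition 2.

**Lemma 4.** *There is an integer $k$ such that, on almost every stable and almost every unstable plaque of every box, $\Pi$ agrees almost everywhere with a polynomial of degree less than $k$.*

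*Proof.* We treat stable plaques. For unstable ones, reverse time.

**Step 1: a trace identity.** By Lusin's theorem, $\Pi$ is continuous on a compact set $\mathcal K$ with $\eta(\mathcal K)>\frac12$. Call $q$ *good* if it lies in the invariant conull set on which $\Pi$ is equivariant, it satisfies (5), and its forward $g_1$-orbit visits $\mathcal K$ with frequency $\eta(\mathcal K)$. Almost every point is good.

We claim that any two good points $q,q'$ of one stable plaque satisfy
$$\operatorname{tr}\big(\Pi(q)\Pi(q')\big)=\rho.\tag{7}$$
Both orbits visit $\mathcal K$ with frequency greater than $\frac12$. So there are times $m\to\infty$ at which $g_mq$ and $g_mq'$ both lie in $\mathcal K$. Along a subsequence, $g_mq\to z\in\mathcal K$.

The image under $g_m$ of the segment $[q,q']$ is affine in every period chart. It starts at $g_mq$ with velocity $Dg_m(q'-q)$, which tends to zero by (5). Along our subsequence it therefore eventually lies in a fixed chart about $z$, and it shrinks to $z$.

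Flat transport by $g_m$ is given by one constant matrix along the whole segment, and this matrix conjugates both projections. Hence
$$\operatorname{tr}\big(\Pi(q)\Pi(q')\big)=\operatorname{tr}\big(\Pi(g_mq)\Pi(g_mq')\big)\longrightarrow\operatorname{tr}\Pi(z)^2=\rho.$$

**Step 2: smoothness.** Let $\Lambda$ be a stable plaque in which almost every point is good, and fix a good $q_1\in\Lambda$. Let $\Delta$ be the linear span of the matrices $\Pi(q')-\Pi(q_1)$, for good $q'\in\Lambda$.

Let $q\in\Lambda$ be good. Then $\Pi(q)$ lies in the affine space $\Pi(q_1)+\Delta$. Since $\Pi(q)$ is self-adjoint for $h_q$, identity (7) shows that it is orthogonal to $\Delta$ in the Hilbert–Schmidt product of $h_q$. In other words:

> $\Pi(q)$ is the shortest point, for the metric $h_q$, of the fixed affine space $\Pi(q_1)+\Delta$.

This shortest point is defined for every $q\in\Lambda$; call it $\Pi_\Lambda(q)$. It is found by inverting the Gram matrix of a fixed basis of $\Delta$, so it depends smoothly on $q$. Thus $\Pi$ agrees almost everywhere on $\Lambda$ with the smooth function $\Pi_\Lambda$.

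**Step 3: high derivatives vanish.** For almost every regular $q$, let $T(q)$ be the $k$-th derivative at $q$ of $\Pi_\Lambda$ along the stable plaque $\Lambda$ through $q$. It does not depend on the box, since a continuous version is unique. It is measurable, being a limit of derivatives of mollifications of $\Pi$ along plaques. It is $g_1$-equivariant, since $g_1$ maps germs of plaques affinely to germs of plaques.

By Lemma 1, $g_m$ distorts the Hodge norm on $\operatorname{End}(E)$ by a factor at most $e^{\kappa m}$, for some constant $\kappa$. Together with (5), this gives
$$\|T(q)\|\le e^{(\kappa-k\chi)m}\,\|T(g_mq)\|\quad\text{for all large }m.$$
Choose $k>\kappa/\chi$. By Poincaré recurrence, $\liminf_m\|T(g_mq)\|<\infty$ almost everywhere, so $T=0$ almost everywhere. On almost every plaque, the continuous $k$-th derivative of $\Pi_\Lambda$ therefore vanishes identically. ∎

## 6. Proof of Theorem B

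We need one classical algebraic fact, and include its proof. Let $e,f,H$ be the standard basis of $\mathfrak{sl}_2$, with $[e,f]=H$, $[H,e]=2e$ and $[H,f]=-2f$.

**Lemma 5.** *In any $\mathfrak{sl}_2$-module, a vector killed by a power of $e$ and by a power of $f$ generates a finite-dimensional submodule. In particular, it is killed by a polynomial in $H$ with simple integer roots.*

*Proof.* Such vectors form a submodule $\mathcal N$, because $\operatorname{ad}e$ and $\operatorname{ad}f$ are nilpotent. We show by induction on $j$ that if $w\in\mathcal N$ and $e^jw=0$, then $w$ is killed by a nonzero polynomial in $H$. The case $j=0$ is trivial.

Put $w'=e^{j-1}w$, and choose $m$ with $f^mw'=0$. Since $ew'=0$, the identity $ef^m=f^me+mf^{m-1}(H-m+1)$ gives
$$0=e^mf^mw'=m!\,H(H-1)\cdots(H-m+1)\,w'=:p(H)w'.$$
Therefore $e^{j-1}p(H+2j-2)w=0$, and the induction hypothesis applies to $p(H+2j-2)w$.

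Thus $e$, $H$ and $f$ all act locally finitely on $\mathcal N$. The submodule generated by $w$ is spanned by the vectors $f^aH^be^cw$, so it is finite-dimensional. On a finite-dimensional module, $H$ is diagonalizable with integer eigenvalues. ∎

Fix a point $q_0$ of a branch, a box $U\subset Q$ around it, and a matrix coefficient $\varphi$ of $\Pi$. This coefficient is bounded on $U$, since $\Pi$ is an orthogonal projection. For $x,y\in L$, write $x_a=\mathbf 1_{J_a}x$ and $y_a=\mathbf 1_{J_a}y$. Identify $B$ with $\mathbb R^s$.

**Step 1: finitely many weights.** For each $a$, the vector fields
$$e_a=x_a\cdot\partial_{y_a},\qquad f_a=y_a\cdot\partial_{x_a},\qquad H_a=x_a\cdot\partial_{x_a}-y_a\cdot\partial_{y_a}$$
are tangent to $Q$ and form an $\mathfrak{sl}_2$-triple. Different triples commute. They act on distributions (generalized functions) on $U$.

The flow lines of $e_a$ and $f_a$ are affinely parametrized lines inside plaques. By Lemma 4 and Fubini, $e_a^k\varphi=f_a^k\varphi=0$. Applying Lemma 5 for each $a$ gives a finite decomposition into distributions,
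$$\varphi=\sum_{m\in\mathbb Z^s}\varphi_m,\qquad H_a\varphi_m=m_a\varphi_m.$$
The geodesic flow of $D_\beta$ is generated by $\sum_{J_a\subset I_\beta}H_a$, and this field kills $\varphi$. So every weight $m$ that occurs satisfies
$$\sum_{J_a\subset I_\beta}m_a=0\quad\text{for each }\beta.\tag{8}$$

The fields $H_a$ generate the maps $\tau_t(x,y)=(tx,t^{-1}y)$, where $t\in B$ has positive entries. On a smaller box $U'$ around $q_0$, and for $t$ near $\mathbf1$, we thus have
$$\varphi\circ\tau_t=\sum_mt^m\varphi_m,\qquad t^m=\prod_at_a^{m_a}.\tag{9}$$
The monomials $t^m$ are linearly independent near $\mathbf 1$. So on $U'$, each $\varphi_m$ is a finite linear combination of functions $\varphi\circ\tau_t$. The maps $\tau_t$ are linear and send plaques into plaques. Hence each $\varphi_m$ is a bounded function on $U'$, and it is polynomial of degree less than $k$ on almost every plaque, up to null sets.

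**Step 2: homogenization.** For $(x,y)\in L\times L$, put $\alpha=\Omega(x,y)\in B$. Each entry $\alpha_a$ is bilinear in $(x_a,y_a)$. On a small product neighbourhood $O_1\times O_1'$ of $q_0$ in $L\times L$, both $(\alpha^{-1}x,y)$ and $(x,\alpha^{-1}y)$ lie in $U'$.

By Fubini, (9) holds for almost every pair $(t,q)$. The map
$$(x,y)\mapsto(t,q)=\big(\alpha^{-1},(x,\alpha^{-1}y)\big)$$
is a local diffeomorphism to $B\times Q$, and $\tau_t(q)=(\alpha^{-1}x,y)$. Choose an integer $\ell\ge k+\max|m_a|$, the maximum being over all weights that occur. Shrinking $O_1\times O_1'$ if necessary, we get, almost everywhere on it,
$$P(x,y):=\Big(\prod_a\alpha_a^{\ell}\Big)\varphi(\alpha^{-1}x,y)=\sum_m\Big(\prod_a\alpha_a^{\ell-m_a}\Big)\varphi_m(x,\alpha^{-1}y).\tag{10}$$

For almost every fixed $y$, the first expression agrees almost everywhere with a polynomial in $x$, homogeneous of degree $\ell$ in each $x_a$. Indeed, a monomial of $\varphi(\cdot,y)$ with degrees $j_a<k$ in the $x_a$ contributes that monomial times $\prod_a\alpha_a^{\ell-j_a}$. The total degree in the $x$-variables of the block $I_\beta$ is thus
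$$d_\beta=\ell\cdot\#\{a:J_a\subset I_\beta\}.$$

Likewise, for almost every fixed $x$, the $m$-th term of the second expression is a polynomial in $y$, homogeneous of degree $\ell-m_a$ in each $y_a$. By (8), its total degree in the $y$-variables of $I_\beta$ is also $d_\beta$.

Let $\mathcal P\subset L^2(O_1)$ be the space of polynomials homogeneous of degree $\ell$ in each $x_a$. Let $\mathcal P'\subset L^2(O_1')$ be the space of polynomials homogeneous of degree $d_\beta$ in the $y$-variables of each block. Both are finite-dimensional; let $\pi,\pi'$ be the orthogonal projections onto them. We have shown that the bounded function $P$ is fixed by $\pi\otimes1$ and by $1\otimes\pi'$. So it is fixed by $\pi\otimes\pi'$, which means that $P\in\mathcal P\otimes\mathcal P'$.

After a change on a null set, $P$ is therefore a polynomial of bidegree $(d_\beta,d_\beta)$ in each block. By homogeneity in the $x_a$, (10) gives $P(\alpha^{-1}x,y)=\varphi(\alpha^{-1}x,y)$ almost everywhere. Since $(x,y)\mapsto(\alpha^{-1}x,y)$ is a submersion to $Q$,
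$$\varphi=P\quad\text{almost everywhere on $Q$ near }q_0.$$
Composing with a linear projection $R\to L$ that respects the blocks extends $P$ to $R\times R$, with the same bidegrees.

**Step 3: conclusion.** Near each point of a branch, $\Pi$ agrees almost everywhere with a polynomial matrix. Conull sets are dense in the branch. By continuity, this matrix is everywhere a Hodge-orthogonal projection of rank $\rho$, and the local matrices agree on overlaps. Their images form a real-analytic representative of $V$. By the same density, it is the only continuous representative.

Finally, scale each block $I_\beta$ of a unit-area point by $t_\beta>0$. Then $A_\beta=t_\beta^2$, and $P$ is multiplied by $\prod_\beta t_\beta^{2d_\beta}$. So the area-normalized extension of $\varphi$ is $P/\prod_\beta A_\beta^{d_\beta}$. ∎

**Remark.** The consequences drawn in [Ba] follow as they do there. For $G=(\mathrm{SL}_2\mathbb R)^n$, hypothesis (S) is automatic, because ergodic $\mathrm{SL}_2\mathbb R$-invariant probability measures on a stratum are affine [EM]. For a conjugate $cGc^{-1}$ with $c\in(\mathrm{SL}_2\mathbb R)^n$ and the measure $c_*\mu$, transporting $\Pi$ by $c$ gives a polynomial equivariant projector, which need not be orthogonal. This is because $c$ is linear in period coordinates and constant in flat frames.
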